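\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,top=25mm,right=30mm,bottom=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{quoted}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}

\title{An invariant four color theorem for unimodular planar graphs of minimum degree six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
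Can a symmetric infinite planar graph be colored at random with four colors so that the law of the coloring keeps the symmetry? For amenable graphs this follows from the four color theorem by averaging. The non-amenable case is an old question of Lyons and Schramm. We give a positive answer for all unimodular random planar graphs of minimum degree at least six that have finite expected degree and a locally finite embedding. This includes every one-ended quasi-transitive planar graph of minimum degree at least six. The main step is to show that any triangulation of a closed oriented surface has a 4-colorable finite cover, branched only over the vertices of degree at most five, or over a single vertex if there are none. The question for arbitrary degrees remains open.
\end{abstract}

\section{Introduction}

Let $G$ be an infinite, locally finite planar graph with many automorphisms. By the four color theorem and compactness, $G$ has a proper vertex coloring with four colors, but this coloring need not respect the symmetries of $G$. One may hope to restore them by randomizing: {\it does $G$ have a random proper 4-coloring whose distribution is invariant under $\Aut(G)$?} For quasi-transitive $G$ the question goes back to Lyons and Schramm; see the discussion of invariant colorings in \cite[Section 10]{AL07}. It makes equally good sense for unimodular random planar graphs, where one asks that the colored graph be unimodular as well.

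If $G$ is amenable, the answer is yes, by averaging an arbitrary coloring. Angel, Benjamini, Gurel-Gurevich, Meyerovitch and Peled use this argument for the Euclidean Poisson--Voronoi map, and point out that it fails in the hyperbolic plane \cite{ABGMP}. In the amenable setting there are also 5-colorings that use little or no extra randomness \cite{Tim11,HST26}. For one-ended quasi-transitive planar graphs, Waite \cite{Wai26} recently constructed periodic colorings when more colors are allowed. As far as we know, five is the best bound in the literature for invariant colorings of such graphs, even under a lower bound on the degrees.

The difficulty is that a non-amenable planar graph is not a local limit of finite planar graphs. The finite maps that approximate it have genus comparable to their size \cite{AHNR18}, so the four color theorem does not apply to them. On a fixed surface, graphs without short non-contractible cycles are 5-colorable \cite{Tho93}, but four colors need not be enough \cite{Fis77}. Four colors do suffice for Eulerian triangulations of orientable surfaces without short non-contractible cycles \cite{HRS02}. We make no assumption on the parity of the degrees.

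We will answer the question in the non-positively curved case, that is, when every degree is at least six. Such graphs are far from being colorable greedily: the degrees may be arbitrarily large, and they may vary irregularly from place to place. Our proof does not use the four color theorem. It also does not settle the question for arbitrary degrees; Section \ref{sec:limits} says what is missing.

\subsection{Our main results}

An embedding of a graph in the plane is \emph{locally finite} if each compact set meets finitely many edges. Every one-ended planar graph has such an embedding. By an \emph{invariant 4-coloring} of a unimodular random graph $(G,o)$ we mean a random proper coloring $c$ of its vertices with four colors such that $(G,o;c)$ is unimodular. All infinite graphs in this paper are simple, connected and locally finite.

\begin{theorem}\label{thm:main}
Let $(G,o)$ be a unimodular random planar graph with finite expected degree. Assume that almost surely $G$ has a locally finite embedding in the plane and all its degrees are at least $6$. Then $(G,o)$ has an invariant 4-coloring.
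\end{theorem}

For a fixed graph this gives invariance in the original sense.

\begin{corollary}\label{cor:qt}
Every one-ended quasi-transitive planar graph $G$ of minimum degree at least $6$ has a random proper 4-coloring with $\Aut(G)$-invariant distribution.
\end{corollary}

If an embedding is given, no moment condition is needed, and long faces can make up for small degrees. Define the \emph{weight} of a vertex $v$ in a map to be its degree plus the number of corners at $v$ that belong to faces of length at least $6$, infinite faces included.

\begin{theorem}\label{thm:maps}
Let $(M,o)$ be an infinite, simply connected, unimodular random map in which almost surely every vertex has weight at least $6$. Then its underlying graph has an invariant 4-coloring.
\end{theorem}

These results are deduced from a statement about finite triangulations, which takes up most of the paper.

\begin{theorem}\label{thm:cover}
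Let $X$ be a triangulation of a closed oriented surface, and let $P$ be a non-empty set of vertices that contains all vertices of degree at most $5$. Then $X$ has a finite cover, branched only over $P$, whose graph is 4-colorable.
\end{theorem}

Colorings and branched covers have long been studied together \cite{Fis77,Izm15}. The classical construction branches over every vertex of odd degree and produces a 3-colorable cover. The point of Theorem \ref{thm:cover} is that with one more color, vertices of degree $7,9,11,\ldots$ need no branching. In particular, if the minimum degree is at least six, then a single branch point on $X$ is enough, however large $X$ is. This is what lets us pass to local limits.

To prove Theorem \ref{thm:cover}, we cut the surface into triangles with corners in $P$, and color the edges of the dual cubic graph inside each triangle. A colored cover exists if we can choose these colorings at random so that their distributions match along the cuts. That is a linear program, and we have to show that its dual has no obstruction. Penrose's tensor for 3-edge-colorings \cite{Pen71} is invariant under $\SO$. A convexity argument turns any obstruction into one that commutes with $\SO$, and such an obstruction is excluded by evaluating the tensor on isotropic vectors.

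Several ingredients are adapted from earlier work. The convexity is that of Kempf and Ness \cite{KN79}, and the principle that instability has a symmetric witness is due to Kempf \cite{Kem78}. See \cite{AMN22} for this circle of ideas in the setting of tensor networks. The curvature count in Section \ref{sec:webs} follows the reduction of non-elliptic $\mathrm{SL}_3$ webs in a triangle to honeycombs \cite{Kup96,FS22,DS20}, although our webs need not be bipartite. Gluing a finite cover from a rational solution of matching equations is a familiar device, used for example by Bowen \cite{Bow03}. We prove the versions of these facts that we need.

Section \ref{sec:prelim} fixes the terminology and states the two theorems on unimodular maps that we quote. In Section \ref{sec:webs} we cut the surface and evaluate the tensor of each piece. Theorem \ref{thm:cover} is proved in Section \ref{sec:cover}, and the results on infinite graphs in Section \ref{sec:limit}.

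\section{Preliminaries}\label{sec:prelim}

\subsection{Unimodular random graphs}

A random rooted graph $(G,o)$ is \emph{unimodular} if
\[
\E\sum_{v\in V(G)} f(G,o,v)=\E\sum_{v\in V(G)} f(G,v,o)
\]
for every non-negative measurable function $f$ of isomorphism classes of birooted graphs. The same definition applies to graphs with decorations, such as colorings. A finite graph with a uniform root is unimodular, and unimodularity is preserved by distributional limits in the local topology \cite{AL07}. If $G_n$ are finite and possibly random, and converge to $(G,o)$ when rooted uniformly, we call $(G,o)$ their \emph{local limit}.

\subsection{Maps}

A \emph{map} is a connected graph with a cyclic order of the edges at each vertex. These orders determine the faces and an oriented surface in which the graph is embedded. The \emph{length} of a face is its number of corners, which may be infinite. Finite maps may have loops and multiple edges. An infinite map is \emph{simply connected} if its cyclic orders come from a locally finite embedding in the plane.

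We rely on the following two results.

\begin{quoted}[Tim\'ar and T\'oth {\cite[Theorem 5 and Section 4.1]{TT21}}]\label{thm:TT}
Let $(G,o)$ be an infinite unimodular random planar graph with finite expected degree that almost surely has a locally finite embedding in the plane. Then $(G,o)$ is the underlying graph of a simply connected unimodular random map.
\end{quoted}

\begin{quoted}[Angel, Hutchcroft, Nachmias and Ray {\cite[Theorem 2]{AHNR18}}]\label{thm:AHNR}
Every simply connected unimodular random map is the local limit of a sequence of finite, possibly random, maps.
\end{quoted}

The finite maps in Theorem \ref{thm:AHNR} can have any genus.

\subsection{Triangulations and branched covers}

A \emph{triangulation} of a closed connected oriented surface $S$ is a decomposition of $S$ into finitely many triangles whose sides are glued in pairs. Loops and multiple edges are allowed, and two sides of one triangle may be glued together. The degree of a vertex is the number of corners at it. Any non-empty finite set $P\subset S$ is the vertex set of some triangulation, provided that $|P|\ge3$ when $S$ is the sphere.

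The dual of a triangulation $X$ is a connected cubic graph embedded in $S$. Each of its faces is an open disk containing one vertex of $X$, and the length of the face is the degree of that vertex.

A \emph{finite cover branched only over $P$} is a branched covering $S'\to S$ of closed surfaces that is an ordinary finite covering over $S\setminus P$. If $P\subseteq V(X)$, then $X$ and its dual lift to a triangulation of $S'$ and its dual.

\section{Webs in a triangle}\label{sec:webs}

\subsection{Cutting the surface}

Let $\Delta$ be a closed oriented triangle with sides numbered $1,2,3$. A \emph{web} in $\Delta$ is a finite graph embedded in $\Delta$ with two kinds of vertices: vertices of degree $3$ in the interior, and vertices of degree $1$, called \emph{legs}, on the sides. The web meets $\partial\Delta$ only in its legs, and no leg is a corner of $\Delta$. An edge may join two legs. The components of the complement of the web are its \emph{faces}. A face is \emph{outer} if it meets $\partial\Delta$, and \emph{inner} otherwise.

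\begin{definition}\label{def:taut}
A web is \emph{taut} if the following hold.
\begin{enumerate}[(a)]
\item Every component contains a leg.
\item Every inner face has length at least $6$.
\item For each side $i$ there are edge-disjoint paths, one starting from each leg on side $i$, that end at legs on the other two sides.
\end{enumerate}
\end{definition}

Let $X$ and $P$ be as in Theorem \ref{thm:cover}. Let $S$ be the surface and $\Gamma$ the dual of $X$. If $S$ is the sphere, then $\sum_v(6-\deg v)=12$, and so $|P|\ge3$. Thus in every case $S$ has triangulations with vertex set $P$. Consider those whose edges avoid the vertices of $\Gamma$ and cross its edges transversally, at finitely many points. Fix one of them, $\tau$, with the least number of crossing points.

We view each triangle $\Delta$ of $\tau$ as a closed triangle before its sides are glued. The part of $\Gamma$ in it is then a web $W_\Delta$, whose legs are the crossing points.

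\begin{lemma}\label{lem:taut}
Every $W_\Delta$ is taut.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ misses the edges of $\tau$. Then the graph of $\tau$ lies in one face of $\Gamma$, which is a disk containing at most one point of $P$. So $S$ is simply connected and $|P|=1$, which we have excluded. Hence $\Gamma$ meets an edge of $\tau$, and since $\Gamma$ is connected, (a) holds.

An inner face of $W_\Delta$ is a face of $\Gamma$ that contains no point of $P$. This gives (b).

Suppose that (c) fails for a side $i$ with $k$ legs. By Menger's theorem, some set of fewer than $k$ edges separates these legs from the legs on the other sides. Let $U$ be the set of vertices, legs included, that can be reached from the legs on side $i$ without using these edges. Let $Z$ be the union of side $i$ and the edges with both ends in $U$. This set is connected and meets $\partial\Delta$ only in side $i$. So the frontier of a thin regular neighborhood of $Z$ in $\Delta$ contains an arc whose ends are close to the two ends of side $i$. This arc crosses only edges with exactly one end in $U$, each at most once.

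Slide the ends of the arc to the corners. We get a simple arc through the interior of $\Delta$ that joins the ends of side $i$ and crosses $\Gamma$ fewer than $k$ times. Together with side $i$ it bounds a bigon in $\Delta$. Moving the corresponding edge of $\tau$ across this bigon gives a triangulation with vertex set $P$ and fewer crossing points, a contradiction.
\end{proof}

\subsection{The tensor of a web}

Identify the colors $1,2,3$ with the standard basis of $\R^3$. Write $\varepsilon_{abc}$ for the sign of $(a,b,c)$ as a permutation, and set it to $0$ if two of the indices agree. Let $W$ be a web with set of legs $L$. For $c\in\{1,2,3\}^L$ put
\[
T_W(c)=\sum_{\omega}\ \prod_{v}\varepsilon_{\omega(e_1^v)\,\omega(e_2^v)\,\omega(e_3^v)}.
\]
Here $\omega$ runs over the maps $E(W)\to\{1,2,3\}$ that give the edge at each leg $\ell$ the color $c(\ell)$. The product is over the vertices $v$ of degree $3$, and $e^v_1,e^v_2,e^v_3$ are the edges at $v$ in clockwise order. This defines a tensor $T_W\in(\R^3)^{\otimes L}$, which has two basic properties.
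\begin{itemize}
\item If $T_W(c)\neq0$, then $c$ extends to a proper 3-edge-coloring of $W$.
\item $T_W$ is fixed by the diagonal action of $\SO$. Indeed, it is a contraction of copies of the determinant and the inner product.
\end{itemize}

We also regard $T_W$ as a complex multilinear form, with one argument in $\C^3$ for each leg. The products $x\cdot y$ and $x\times y$ are extended to $\C^3$ bilinearly. Fix the vectors
\[
x_1=(0,1,\mathrm i),\qquad x_2=(\mathrm i,0,1),\qquad x_3=(1,\mathrm i,0).
\]
They are images of each other under rotations that permute the coordinates cyclically. They satisfy
\[
x_i\cdot x_i=0,\qquad x_i\cdot x_j\neq0\quad(i\ne j),\qquad \det(x_1,x_2,x_3)\neq0 .
\]
Let $[W]\in\C$ be the value of $T_W$ when $x_i$ is put on every leg of side $i$, for $i=1,2,3$. The empty web has value $1$.

\subsection{Taut webs have non-zero value}

We start with the one family of webs that has to be computed directly. Subdivide an equilateral triangle of side $n\geq1$ into $n^2$ unit triangles. The \emph{honeycomb} $H_n$ is the web dual to this subdivision. It has $n$ legs on each side.

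\begin{lemma}\label{lem:honeycomb}
$[H_n]=\pm\det(x_1,x_2,x_3)^n$.
\end{lemma}

\begin{proof}
Draw the triangle with $x=x_1$ on its left side, $y=x_2$ on its right side and $x_3$ on its base. Put $w=x\times y$. We claim that contracting the top $j$ rows leaves the tensor $\pm w^{\otimes j}$ on the $j$ edges going down from row $j$. For $j=1$ this is the definition of $w$.

In row $j+1$, there are $j+1$ upward triangles alternating with $j$ downward ones. Each downward triangle receives $w$ from above, and so puts $\pm(x\otimes y-y\otimes x)$ on its left and right edges. Each upward triangle sends down the cross product of its left and right inputs, which vanishes if they are equal. The first upward triangle has $x$ on its left, so only the term that gives it $y$ on its right survives. That term puts $x$ on the left of the second upward triangle, and the argument repeats along the row. The last upward triangle has $x$ on its left and the side vector $y$ on its right. So exactly one term survives, and it equals $\pm w^{\otimes(j+1)}$.

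Pairing with the base gives $\pm(w\cdot x_3)^n$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
If $W$ is taut, then $[W]\neq0$.
\end{proposition}

\begin{proof}
We use induction on the number $n$ of vertices of degree $3$. By (a), no component of $W$ lies in an inner face of another. Hence every component is taut. The value is multiplicative over components, so we may assume that $W$ is connected. If $n=0$, then $W$ is a single edge. By (c) it joins two different sides $i$ and $j$, and $[W]=x_i\cdot x_j\neq0$.

Let $n\ge1$, and suppose that $W$ has $\ell$ legs and $I$ inner faces. The legs cut $\partial\Delta$ into $\ell$ arcs. As $W$ is connected, there are $\ell$ outer faces, one along each arc. For a face $f$, let $m(f)\geq1$ be its number of corners at vertices of degree $3$. Euler's formula gives $2I+\ell-n=2$, and $\sum_f m(f)=3n$. Therefore
\begin{equation}\label{eq:GB}
\sum_{f\text{ inner}}\big(6-m(f)\big)+\sum_{f\text{ outer}}\big(3-m(f)\big)=6 .
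\end{equation}
Call an outer face \emph{lateral} if its arc contains no corner of $\Delta$. At most three outer faces are not lateral.

A lateral face cannot have $m(f)=1$. Its two legs lie on the same side and would be attached to the same vertex, so their paths in (c) would both use the third edge at that vertex.

\smallskip
\emph{Case 1: some lateral face has $m(f)=2$.} Let its legs be $a$ and $b$, on side $i$. They are attached to distinct vertices $u$ and $v$, which are joined by an edge $uv$ on the boundary of $f$. Let $e_u$ and $e_v$ be the remaining edges at $u$ and $v$. The two edge-disjoint paths from $a$ and $b$ in (c) must leave $\{u,v\}$. So $e_u\ne e_v$, the path from $a$ uses $e_u$, and the path from $b$ uses $e_v$. In particular, none of the paths for side $i$ uses $uv$.

Let $W'$ be obtained by deleting $uv$ and suppressing $u$ and $v$. For all $p,q\in\C^3$,
\[
(p\times x_i)\cdot(x_i\times q)=(p\cdot x_i)(x_i\cdot q)-(p\cdot q)(x_i\cdot x_i)=(p\cdot x_i)(x_i\cdot q).
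\]
It follows that $[W]=\pm[W']$.

We check that $W'$ is taut. Each of its components contains $a$ or $b$. Its inner faces are inner faces of $W$ that are incident to neither $u$ nor $v$, so they keep their lengths. The paths for side $i$ survive in $W'$. A path for another side that visits $\{u,v\}$ first enters this set through $e_u$ or $e_v$. We let it end at $a$ or $b$, respectively, and the paths remain edge-disjoint. So $W'$ is taut, and $[W']\neq0$ by induction.

\smallskip
\emph{Case 2: every lateral face has $m(f)\ge3$.} The inner and lateral faces contribute at most $0$ to \eqref{eq:GB}. The other faces contribute at most $2$ each, and there are at most three of them. So all these bounds are attained. Every inner face has $m=6$, every lateral face has $m=3$, and there are exactly three other faces. Each of the three has $m=1$ and contains one corner of $\Delta$.

Form the disk dual to $W$, with a unit equilateral triangle for each vertex of degree $3$. The angle at the vertex dual to $f$ is $m(f)\pi/3$. So this disk is flat, and its boundary is geodesic except for three corners of angle $\pi/3$. Its developing map to the plane is a local isometry that takes the boundary once around an equilateral triangle. Hence it is an isometry onto that triangle. Thus $W$ is a honeycomb, and Lemma \ref{lem:honeycomb} applies.
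\end{proof}

\section{Four-colorable branched covers}\label{sec:cover}

We keep $X$, $P$, $\Gamma$ and $\tau$ from the previous section, and write $T_\Delta$ for the tensor of $W_\Delta$. By Lemma \ref{lem:taut} and Proposition \ref{prop:nonzero}, $[W_\Delta]\neq0$ for every triangle $\Delta$ of $\tau$. The goal is to turn these separate facts into compatible colorings.

\subsection{A function of positive definite matrices}

For an edge $\alpha$ of $\tau$, let $L_\alpha$ be the set of points where it crosses $\Gamma$. Put $V_\alpha=(\R^3)^{\otimes L_\alpha}$. This space has an orthonormal basis indexed by the set $C_\alpha=\{1,2,3\}^{L_\alpha}$ of colorings of the crossing points, and $\SO$ acts on it diagonally.

Each side $s$ of each triangle is mapped to an edge $\alpha(s)$ of $\tau$, and each edge comes from exactly two sides. Give one of these two sides the sign $\sigma(s)=+1$ and the other the sign $\sigma(s)=-1$. If $\Delta$ has sides $s_1,s_2,s_3$, then $T_\Delta\in V_{\alpha(s_1)}\otimes V_{\alpha(s_2)}\otimes V_{\alpha(s_3)}$.

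Let $\mathcal P$ be the set of tuples $A=(A_\alpha)$, where $A_\alpha$ is a symmetric positive definite operator on $V_\alpha$. For $A\in\mathcal P$ define
\[
A_\Delta=A_{\alpha(s_1)}^{\sigma(s_1)}\otimes A_{\alpha(s_2)}^{\sigma(s_2)}\otimes A_{\alpha(s_3)}^{\sigma(s_3)},
\qquad
F(A)=\prod_{\Delta}\langle T_\Delta,A_\Delta T_\Delta\rangle .
\]
Call $A$ \emph{equivariant} if every $A_\alpha$ commutes with $\SO$.

\begin{lemma}\label{lem:symm}
For every $A\in\mathcal P$ there is an equivariant $B\in\mathcal P$ with $F(B)\le F(A)$.
\end{lemma}

\begin{proof}
Let $\mathcal K=\{B\in\mathcal P: F(B)\le F(A)\}$, and put $R(B)=\sum_\alpha\tr(B_\alpha+B_\alpha^{-1})$. The set $\mathcal K$ is non-empty and closed in $\mathcal P$, and the sublevel sets of $R$ are compact. So $R$ attains its minimum on $\mathcal K$. We show that the minimizer is unique.

Let $B\neq B'$ be in $\mathcal K$. By simultaneous diagonalization we can write $B_\alpha=Q_\alpha Q_\alpha^{\mathsf T}$ and $B'_\alpha=Q_\alpha e^{D_\alpha}Q_\alpha^{\mathsf T}$, where $Q_\alpha$ is invertible and $D_\alpha$ is real diagonal. Not all the $D_\alpha$ are zero. Join $B$ to $B'$ by the path
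\[
B_\alpha(t)=Q_\alpha e^{tD_\alpha}Q_\alpha^{\mathsf T},\qquad\text{for which}\qquad
B_\alpha(t)^{-1}=Q_\alpha^{-\mathsf T}e^{-tD_\alpha}Q_\alpha^{-1}.
\]
Each $B_\Delta(t)$ has the form $Qe^{tD}Q^{\mathsf T}$ with $D$ diagonal. So each factor of $F(B(t))$ is a sum $\sum_j a_je^{\lambda_jt}$ with $a_j\ge0$, and is log-convex in $t$. It follows that $B(1/2)\in\mathcal K$. On the other hand,
\[
R(B(t))=\sum_j\big(b_je^{d_jt}+b'_je^{-d_jt}\big),
\]
where the $d_j$ are the diagonal entries of all the $D_\alpha$, and $b_j,b_j'>0$. This function is strictly convex. Hence $B$ and $B'$ cannot both be minimizers.

The group $\SO$ acts on $\mathcal P$ by conjugating all the $B_\alpha$ at once. This preserves $R$. It also preserves $F$, because the action on the $V_\alpha$ is orthogonal and fixes every $T_\Delta$. So the unique minimizer is fixed, which means that it is equivariant.
\end{proof}

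\begin{proposition}\label{prop:lower}
We have $\inf_{A\in\mathcal P}F(A)>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:symm} it is enough to bound $F(B)$ from below for equivariant $B$. We extend all operators to the complexified spaces, where they are Hermitian and positive definite.

The rotations about the first coordinate axis act on $\C^3$ with weights $1,0,-1$. Orient the axis so that $x_1$ has weight $1$. Then, with $k=|L_\alpha|$, the subspace of weight $k$ in $V_\alpha\otimes\C$ is the line spanned by $x_1^{\otimes k}$. As $B_\alpha$ commutes with these rotations, $x_1^{\otimes k}$ is an eigenvector of $B_\alpha$, with some eigenvalue $\lambda_\alpha>0$. The vectors $x_2$ and $x_3$ are images of $x_1$ under rotations. So $x_2^{\otimes k}$ and $x_3^{\otimes k}$ are eigenvectors with the same eigenvalue.

Let $\xi_\Delta$ be the tensor that has $x_i$ on every leg of side $i$ of $\Delta$. It is an eigenvector of $B_\Delta$ with eigenvalue
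\[
\Lambda_\Delta=\prod_{i=1}^3\lambda_{\alpha(s_i)}^{\sigma(s_i)} .
\]
Since $T_\Delta$ is real, its Hermitian inner product with $\xi_\Delta$ has absolute value $|[W_\Delta]|$. Extend $\xi_\Delta$ to an orthogonal eigenbasis of $B_\Delta$, expand $T_\Delta$ in it, and keep only one term. This gives
\[
\langle T_\Delta,B_\Delta T_\Delta\rangle\ge\Lambda_\Delta\,\frac{|[W_\Delta]|^2}{\|\xi_\Delta\|^2}.
\]
Every $\alpha$ occurs once with each sign, so $\prod_\Delta\Lambda_\Delta=1$. Therefore
\[
F(B)\ge\prod_\Delta\frac{|[W_\Delta]|^2}{\|\xi_\Delta\|^2}.
\]
The right side is positive and does not depend on $B$.
\end{proof}

\subsection{Matching the colorings along the cuts}

Let $\Omega_\Delta$ be the set of proper 3-edge-colorings of $W_\Delta$. It is non-empty, because $T_\Delta\neq0$. A coloring $\omega\in\Omega_\Delta$ induces an element $\omega|_s\in C_{\alpha(s)}$ on each side $s$ of $\Delta$.

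\begin{proposition}\label{prop:match}
There are probability measures $\mu_\Delta$ on the sets $\Omega_\Delta$, with rational weights, such that for every edge $\alpha$ of $\tau$ the two sides glued along $\alpha$ receive the same distribution on $C_\alpha$.
\end{proposition}

\begin{proof}
Work in the vector space with a basis element $\delta_{\alpha,c}$ for each edge $\alpha$ and each $c\in C_\alpha$. For $\omega\in\Omega_\Delta$ put
\[
b(\omega)=\sum_{s\text{ side of }\Delta}\sigma(s)\,\delta_{\alpha(s),\,\omega|_s}.
\]
We need measures with $\sum_\Delta\sum_\omega\mu_\Delta(\omega)\,b(\omega)=0$. As the $\mu_\Delta$ vary, the left side ranges over a convex polytope. Suppose that this polytope does not contain $0$. Then there is a linear functional $h$ such that the numbers $h_\Delta=\max_{\omega\in\Omega_\Delta}h(b(\omega))$ satisfy $\sum_\Delta h_\Delta<0$.

For $t>0$, let $A_\alpha(t)$ be diagonal in the basis $C_\alpha$, with entries $\exp(t\,h(\delta_{\alpha,c}))$. Then $A_\Delta(t)$ is diagonal too. Any coloring of the legs at which $T_\Delta$ is non-zero extends to some $\omega\in\Omega_\Delta$. The corresponding entry of $A_\Delta(t)$ is $\exp(t\,h(b(\omega)))\le\exp(th_\Delta)$. Hence
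\[
F(A(t))\le\exp\Big(t\sum_\Delta h_\Delta\Big)\prod_\Delta\|T_\Delta\|^2\longrightarrow0\qquad(t\to\infty).
\]
This contradicts Proposition \ref{prop:lower}, so the measures exist. The conditions on them are linear equations and weak inequalities with integer coefficients. Therefore there is a rational solution.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cover}}

Take the measures from Proposition \ref{prop:match}, and let $N$ be a common denominator of their weights. For each $\Delta$ and each $\omega\in\Omega_\Delta$, take $N\mu_\Delta(\omega)$ copies of $\Delta$, with the web colored by $\omega$. There are $N$ copies of each triangle in total.

Fix $\alpha$ and $c\in C_\alpha$. The two sides glued along $\alpha$ have equally many copies that carry the coloring $c$. Pair these copies arbitrarily, and glue each pair as the original sides are glued in $S$. Doing this for all $\alpha$ and $c$ produces a closed surface $S'$ with a map to $S$. This map is an $N$-sheeted covering over $S\setminus P$, so it is a finite cover branched only over $P$. The colors agree at all crossing points, and hence the lift of $\Gamma$ is properly 3-edge-colored.

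It remains to pass from edges to vertices, as in Tait's classical argument. Let $X'$ be the lift of $X$ to $S'$. Identify the three colors with the non-zero elements of $\Z_2^2$, and give each edge $e$ of $X'$ the color $\phi(e)$ of its dual edge. The sides of any triangle of $X'$ get three different colors, whose sum is zero. So $\phi$ is a $\Z_2^2$-valued cocycle, and it defines an unbranched 4-sheeted cover $X''$ of $X'$. The vertices of $X''$ are the pairs $(v,g)$ with $v\in V(X')$ and $g\in\Z_2^2$. An edge $e=uv$ lifts to the edges joining $(u,g)$ to $(v,g+\phi(e))$. Since $\phi(e)\neq0$, the map $(v,g)\mapsto g$ is a proper 4-coloring. Any connected component of $X''$ is a cover as required. \qed

\section{Invariant colorings of infinite graphs}\label{sec:limit}

We apply Theorem \ref{thm:cover} to finite approximations of the infinite map. The branch points will be rare, so passing to the cover will not change the local limit.

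\begin{proof}[Proof of Theorem \ref{thm:maps}]
Let $G$ be the underlying graph of $M$. By Theorem \ref{thm:AHNR}, $(M,o)$ is the local limit of finite maps $M_n$. Let $o_n$ be a uniform vertex of $M_n$. As $M$ is infinite, $|V(M_n)|\to\infty$ in probability. In particular, we may assume that every $M_n$ has an edge.

\smallskip
\emph{The colored covers.} Extend $M_n$ to a triangulation $X_n$ as follows. Divide the faces of length $4$ and $5$ by diagonals. In each face whose length is not $3$, $4$ or $5$, add a new vertex and join it to all the corners. The degree in $X_n$ of a vertex of $M_n$ is at least its weight, and the degree of a new vertex is the length of its face.

Let $P_n$ consist of the vertices of degree at most $5$ in $X_n$, together with one more vertex $p_n$ of $M_n$, chosen uniformly and independently of $o_n$. Theorem \ref{thm:cover} gives a connected finite cover $\pi_n$ of $X_n$, branched only over $P_n$, with a proper 4-coloring. Let $G_n$ be the preimage of the graph of $M_n$, and let $c_n$ be the coloring restricted to $G_n$. Let $o_n'$ be a uniform vertex of $G_n$. We claim that $(G_n,o_n')$ converges to $(G,o)$.

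\smallskip
\emph{The root.} The vertices of $M_n$ outside $P_n$ all have the same number of preimages, and those in $P_n$ have at most that many. So the total variation distance between $(M_n,\pi_n(o_n'))$ and $(M_n,o_n)$ is at most
\[
\E\,\frac{|P_n\cap V(M_n)|}{|V(M_n)|}\le \mathbb P\big(o_n\text{ has weight less than }6\big)+\E\,\frac1{|V(M_n)|}.
\]
Whether a vertex has weight less than $6$ is determined by a ball of bounded radius around it. Hence the bound tends to $0$.

\smallskip
\emph{Neighborhoods of the root.} Fix $r$. Say that a rooted map satisfies $\mathcal E_R$ if it has a finite simply connected subcomplex $K$, made of vertices, edges and closed faces, such that
\begin{itemize}
\item $K$ contains every edge incident to the ball of radius $r$ around the root;
\item every vertex of $K$ is within distance $R$ of the root and has weight at least $6$;
\item every face of $K$ has length at least $3$.
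\end{itemize}
This event is determined by the ball of radius $R+6$.

Almost surely, $(M,o)$ satisfies $\mathcal E_R$ for all large $R$. To see this, draw $M$ in the plane in a locally finite way. Take the edges incident to the ball of radius $r$, and fill in all the bounded components of their complement. By local finiteness this adds only finitely many vertices, edges and finite faces, and the result is simply connected. Its faces have length at least $3$, because $G$ is simple and infinite.

So for every $\eta>0$ there is an $R$ such that $(M_n,o_n)$ satisfies $\mathcal E_R$ with probability at least $1-\eta$ for all large $n$. The probability that $p_n$ is within distance $R$ of $o_n$ tends to $0$, since the sizes of the $R$-balls are tight and $|V(M_n)|\to\infty$ in probability. If $\mathcal E_R$ holds and $p_n$ is farther away, then $K$ contains no point of $P_n$. In that case $\pi_n$ is a covering over the simply connected complex $K$, so it maps each component of $\pi_n^{-1}(K)$ isomorphically onto $K$. The $r$-ball in $G_n$ around any preimage of $o_n$ is then isomorphic to the $r$-ball around $o_n$ in $M_n$. Together with the estimate for the root, this proves the claim.

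\smallskip
There are only four colors, so the laws of $(G_n,o_n';c_n)$ are tight. Any subsequential limit is a unimodular random graph with a proper 4-coloring, and its underlying rooted graph has the law of $(G,o)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A simple planar graph of minimum degree at least $6$ is infinite. By Theorem \ref{thm:TT}, $(G,o)$ is the underlying graph of a simply connected unimodular map. The weight of a vertex is at least its degree, so Theorem \ref{thm:maps} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qt}]
The automorphism group of a one-ended quasi-transitive planar graph is unimodular \cite[Theorem 8.25]{LP16}. Hence $G$ becomes a unimodular random graph when its root is chosen from a suitable distribution that charges every orbit \cite[Section 3]{AL07}. It has bounded degrees and a locally finite embedding. Theorem \ref{thm:main} gives a unimodular properly 4-colored graph $(G',o';c)$ with $G'$ isomorphic to $G$. What remains is the standard step of pulling $c$ back to $G$.

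Fix a Haar measure on $\Aut(G)$. It induces a measure $\nu$ on the set of isomorphisms $\varphi:G\to G'$, and $\nu$ is invariant under composition with automorphisms on either side. For $x\in V(G)$ and a Borel set $\mathcal A$ of colorings of $G$, put
\[
\lambda_x(\mathcal A)=\E\Big[\nu\big\{\varphi:\ \varphi(x)=o',\ c\circ\varphi\in\mathcal A\big\}\Big].
\]
The total mass of $\lambda_x$ is the Haar measure of the stabilizer of $x$, multiplied by the probability that the root is in the orbit of $x$. So it is positive and finite.

Given $x,y\in V(G)$, apply unimodularity to the function
\[
f(u,v)=\nu\{\varphi:\varphi(x)=u,\ \varphi(y)=v,\ c\circ\varphi\in\mathcal A\}.
\]
This gives $\lambda_x(\mathcal A)=\lambda_y(\mathcal A)$. The substitution $\varphi\mapsto\varphi\circ\gamma^{-1}$ shows that $\lambda_{\gamma x}(\gamma\mathcal A)=\lambda_x(\mathcal A)$ for every $\gamma\in\Aut(G)$. Thus $\lambda_x$, once normalized, is an invariant probability measure on proper 4-colorings of $G$.
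\end{proof}

\section{Cases that are not covered}\label{sec:limits}

The question of Lyons and Schramm remains open in general. In the proof of Theorem \ref{thm:cover}, the lower bound on the degrees outside $P$ is needed to control the inner faces in \eqref{eq:GB}. If pentagons are allowed, then a web with no lateral face of the kind removed in Case 1 need not be a honeycomb, and we have no replacement for Proposition \ref{prop:nonzero}. Section \ref{sec:cover} uses nothing about $X$ except that every $[W_\Delta]$ is non-zero. So it applies to any other triangulation for which $P$ and $\tau$ can be chosen with this property.

\begin{remark}
Removing the locally finite embedding from Theorem \ref{thm:main} is as hard as removing the degree condition. Given any unimodular random planar graph, attach a $6$-regular tree to each vertex, attach an independent copy of the graph to each new vertex, and so on. The resulting free product is unimodular and planar, and it has minimum degree at least $6$. An invariant 4-coloring of it restricts to one of the original graph.
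\end{remark}

\begin{remark}
The coloring in Theorem \ref{thm:main} cannot in general be a factor of i.i.d. The $d$-regular tree satisfies the assumptions for $d\ge6$, and the number of colors that a factor of i.i.d.\ coloring needs on it tends to infinity with $d$; see \cite{LN11}. We also do not prove that the coloring in Corollary \ref{cor:qt} can be made periodic. That would follow if the last branch point in Theorem \ref{thm:cover} could be removed.
\end{remark}

\end{document}
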